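# Iterated Exponential Growth of Class Field Towers, and Solvable Groups Acting on Curves with Many Points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the growth of Hilbert class field towers of global fields. Our main result is that, if the Galois group of a $p$-class field tower satisfies the Golod–Shafarevich inequality, then the degree, the $p$-class number and the $p$-class rank of its $k$-th layer all grow like a tower of twos of height $k+O(1)$. We then apply the method to curves over a finite field $\mathbb F_q$. A solvable group of derived length $\ell$ acting on a curve of large genus $g$ has order $O(g/\log^{(\ell)}g)$. It is shown that asymptotically good curves attain this bound over every $\mathbb F_q$, with constants independent of $\ell$. As an example, the sixth layer of the $2$-class field tower of $\mathbb Q(\sqrt{-30030})$ has $2$-class rank greater than $2^{2332}$.

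## I. Introduction

Golod and Shafarevich [1] constructed infinite class field towers by comparing the numbers of generators and relations of a Galois group. Let $p$ be a prime and $K$ a global field. If $K$ is a number field, let $T$ be its set of archimedean places. If $K$ is the function field of a curve over $\mathbb F_q$, let $T$ be a non-empty set of rational places. The $p$-class field tower is the sequence
$$K=K_0\subseteq K_1\subseteq K_2\subseteq\cdots,$$
where $K_{k+1}$ is the maximal unramified abelian $p$-extension of $K_k$ in which the places above $T$ split completely. Let $d$ and $r$ be the minimal numbers of generators and relations of the pro-$p$ group $\operatorname{Gal}(\bigcup_kK_k/K)$. In the form due to Gaschütz and Vinberg, the theorem says that the tower is infinite if
$$r<d^2/4. \tag{1}$$
We refer to [2] for class field towers and to [3] for curves and codes.

The root discriminant is constant along such a tower. In the function field case, the number of rational points stays proportional to the genus. In this way Serre [4] obtained asymptotically good curves over every finite field; see also Schoof [5].

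Much less is known about the size of the layers. Stark asked whether the $p$-class rank tends to infinity in an infinite tower. This holds under (1); see Hajir [6], who also found towers containing intermediate fields whose rank is linear in the degree. The subgroup growth of groups satisfying (1) was studied by Shalev [7] and Jaikin-Zapirain [8]. For the layers themselves, the exponential growth of the Zassenhaus factors gives a triply exponential lower bound for $[K_k:K]$. The class number estimates give an upper bound which is a tower of exponentials of height about $k$. To our knowledge, it was not known where the truth lies.

A related question is how far from abelian a good tower must be. Frey, Perret and Stichtenoth [9] proved that the abelian extensions of a fixed field are asymptotically bad. Leshin [10] proved the corresponding statement for solvable extensions of number fields with bounded derived length. In the other direction, Guruswami and Xing [11] and Couveignes and Gasnier [12] constructed good curves over fields of square order with abelian automorphism groups of order about $g/\log g$.

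In this paper we determine the growth of the layers under (1), and we answer the second question for curves. Logarithms are to base $2$, and $\log^{(\ell)}$ is the $\ell$-fold iterated logarithm. Put
$$E_0(x)=x,\qquad E_{j+1}(x)=2^{E_j(x)},\qquad \log^*x=\min\{j: E_j(1)\geqslant x\}.$$
Our results are the following.

1. Under (1), the degree, the $p$-class number and the $p$-class rank of $K_k$ all have $\log^*$ equal to $k+O(1)$ (Proposition 7).
2. If a solvable group $G$ of derived length $\ell$ acts on a curve of genus $g\geqslant2$ over $\mathbb F_q$, and $m=\max\{1,(g-1)/|G|\}$, then $g\leqslant E_\ell(30m\log q)$. Asymptotically good curves attain this bound up to the constant in front of $m$, for every $q$ and uniformly in $\ell$ (Propositions 9 and 11).
3. For $\ell=1$ the group can be taken cyclic, over every $\mathbb F_q$ (Proposition 12).

Our tool is a weighted form of the Schreier index formula. Inequalities of this kind are due to Ershov and Jaikin-Zapirain [8], [13]. We prove the version that we need and iterate it along the derived series. The method gives no information about an infinite tower in which no layer satisfies an inequality of Golod–Shafarevich type.

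Section II contains the group theory. The tower $(K_k)$ is treated in Section III, and the curves and their codes in Section IV.

## II. The filtration properties of the Galois group

For a finitely generated pro-$p$ group $G$, let $\Phi(G)$ be its Frattini subgroup and let $d(G)=\dim G/\Phi(G)$. Let $I_G$ be the augmentation ideal of $\mathbb F_p[[G]]$, and put $D_n(G)=\{x\in G: x-1\in I_G^n\}$. Throughout this section we fix a real number $0<\tau<1$. For a finite $p$-group $Q$ we set
$$H(Q):=\sum_{n\geqslant0}\dim(I_Q^n/I_Q^{n+1})\,\tau^n .$$
Clearly $1\leqslant H(Q)\leqslant|Q|$. We need the following theorem of Jennings and Lazard.

**Proposition 1** ([14, Chapters 11 and 12]).

1. *A surjection $G\to G'$ maps $D_n(G)$ onto $D_n(G')$, and $D_2(G)=\Phi(G)$.*
2. *If $Q$ is a finite $p$-group and $|D_n(Q)/D_{n+1}(Q)|=p^{a_n}$, then*
$$H(Q)=\prod_{n\geqslant1}\left(1+\tau^n+\cdots+\tau^{(p-1)n}\right)^{a_n}.$$

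The next proposition is the key step. It shows that passing from a subgroup to its Frattini subgroup exponentiates the invariant $H$.

**Proposition 2.** *Let $F$ be the free pro-$p$ group on $x_1,\ldots,x_d$, and let $G$ be its quotient by the closed normal subgroup generated by $\rho_1,\ldots,\rho_r\in\Phi(F)$. Put*
$$c:=d\tau-1-r\tau^2 .$$
*For every open normal subgroup $U$ of $G$, the following holds:*

1. $d(U)\geqslant1+cH(G/U)$.
2. $H(G/\Phi(U))\geqslant H(G/U)\cdot2^{\,1+cH(G/U)}$.

We first prepare a lemma. By a filtered space we mean a finite-dimensional $\mathbb F_p$-space $W=W_0\supseteq W_1\supseteq\cdots$ with $W_n=0$ for large $n$. Its weight is
$$w(W):=\sum_{n\geqslant0}\dim(W_n/W_{n+1})\,\tau^n .$$
Subspaces and quotients carry the induced filtrations.

**Lemma 3.**

1. *If $W'$ is a subspace of $W$, then $w(W)=w(W')+w(W/W')$.*
2. *If $\varphi:W\to W'$ is a linear surjection with $\varphi(W_n)\subseteq W'_n$ for all $n$, then $w(W')\leqslant w(W)$.*

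*Proof.* 1) The dimensions of the graded pieces are additive.

2) Summation by parts gives
$$w(W)=\sum_{n\geqslant0}(\tau^n-\tau^{n+1})\dim(W/W_{n+1}).$$
The coefficients are positive, and $\varphi$ induces surjections $W/W_{n+1}\to W'/W'_{n+1}$. ∎

In particular, $H(Q_1)\geqslant H(Q_2)$ whenever $Q_2$ is a quotient of $Q_1$. We can now prove Proposition 2.

*Proof of Proposition 2.* Put $Q=G/U$, $Q'=G/\Phi(U)$, $V=U/\Phi(U)$ and $H=H(Q)$. These three groups are finite. Write $\Omega=\mathbb F_p[[F]]$, $I=I_F$ and $\Lambda=\mathbb F_p[Q]$. Let $J$ be the kernel of $\Omega\to\Lambda$.

The ring $\Omega$ is the ring of non-commutative power series in the elements $x_i-1$. Hence
$$I^n=\bigoplus_{i=1}^d I^{n-1}(x_i-1)\quad(n\geqslant1),\qquad JI=\bigoplus_{i=1}^d J(x_i-1).$$
Filter $M:=I/JI$ by the images of the ideals $I^n$, with $M_0=M_1=M$. Then $M$ is $\Lambda^d$ with the filtration by powers of $I_Q$ shifted by one. So $w(M)=d\tau H$.

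Let $L:=J/JI\subseteq M$. The quotient $M/L$ is $I_Q$, filtered by its powers, and has weight $H-1$. Lemma 3 gives
$$w(L)=1+(d\tau-1)H. \tag{2}$$

Let $\widetilde U$ be the preimage of $U$ in $F$, and consider the continuous map
$$\delta:\widetilde U\to L,\qquad \delta(u)=u-1\bmod JI .$$
It is a homomorphism, because $(u-1)(u'-1)\in JI$. Thus it vanishes on $\Phi(\widetilde U)$. The ideal $J$ is the closed span of the elements $(u-1)f$ with $u\in\widetilde U$ and $f\in F$, and $(u-1)f\equiv u-1 \pmod{JI}$. Hence $\delta$ is surjective. The same congruence shows that $\delta(fuf^{-1})=f\,\delta(u)$.

It follows that $\delta$ maps the kernel of $F\to G$ into
$$R:=\sum_{j=1}^r\Lambda\,\delta(\rho_j)\subseteq L,$$
and so induces a surjection $\bar\delta:V\to L/R$.

Since $\rho_j-1\in I^2$, we have $I_Q^n\,\delta(\rho_j)\subseteq M_{n+2}$. Apply Lemma 3 to the surjection $\Lambda^r\to R$, with the filtration of $\Lambda^r$ shifted by two. We find $w(R)\leqslant r\tau^2H$. Together with (2), this yields
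$$w(L/R)\geqslant1+cH .$$

Now filter $V$ by $V_n:=V\cap D_n(Q')$. By Proposition 1, an element of $V_n$ lifts to some $f\in D_n(F)$. This lift lies in $\widetilde U$, and $\delta(f)\in L\cap M_n$. So $\bar\delta$ respects the filtrations, and Lemma 3 gives
$$w(V)\geqslant1+cH. \tag{3}$$
Since $d(U)=\dim V\geqslant w(V)$, assertion 1) follows.

Put $v_n=\dim(V_n/V_{n+1})$. By Proposition 1 we have $|D_n(Q')|=|D_n(Q)|\cdot|V_n|$. So the exponents $a_n$ of $Q'$ exceed those of $Q$ by $v_n$. Using $1+x\geqslant2^x$ for $0\leqslant x\leqslant1$, we obtain
$$\frac{H(Q')}{H(Q)}\geqslant\prod_{n\geqslant1}(1+\tau^n)^{v_n}\geqslant2^{w(V)} .$$
Now (3) gives assertion 2). ∎

**Corollary 4.** *In Proposition 2, suppose that $c>0$. Let $G=U_0\supseteq U_1\supseteq\cdots$ be open normal subgroups of $G$ with $U_{k+1}\subseteq\Phi(U_k)$. Put $H_k=H(G/U_k)$ and $k_0=\max\{0,\lceil\log(1/c)\rceil\}$. Then:*

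1. $H_1\geqslant(1+\tau)^d$, *and* $H_{k+1}\geqslant H_k\,2^{\,1+cH_k}$ *for all $k\geqslant0$.*
2. $d(U_k)>cH_k\geqslant E_{k-k_0}(1)$ *for all $k\geqslant k_0$.*

*Proof.* 1) The group $G/U_{k+1}$ maps onto $G/\Phi(U_k)$, and $G/\Phi(G)$ is elementary abelian of rank $d$. Apply Propositions 1 and 2.

2) The numbers $y_k=cH_k$ satisfy $y_0=c$ and $y_{k+1}\geqslant2y_k2^{y_k}$. They at least double at each step, so $y_{k_0}\geqslant1$. From then on $y_{k+1}\geqslant2^{y_k}$. The first inequality follows from Proposition 2. ∎

## III. The tower $(K_k)$

We use the notation of Section I. Let $G=\operatorname{Gal}(\bigcup_kK_k/K)$. For a finite extension $L/K$, let $\operatorname{Cl}_T(L)$ be the class group of the ring of elements of $L$ that are integral away from $T$. By class field theory, $\operatorname{Gal}(K_{k+1}/K_k)$ is the $p$-part of $\operatorname{Cl}_T(K_k)$. We denote its order by $h_k$ and its rank by $d_k$, and we put $n_k=[K_k:K]$.

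The following estimate is classical.

**Lemma 5.** *We have $d\leqslant r\leqslant d+|T|$.*

*Proof.* The first inequality holds because $G$ has finite abelianization. For number fields, the second is a theorem of Shafarevich [2, Chapter X].

Let $K$ be the function field of a curve $X$, and let $\Gamma$ be the maximal pro-$p$ quotient of $\pi_1(X)$. Let $b$ be the dimension of the Frobenius invariants of $H^1(\overline X,\mathbb F_p)$. The Hochschild–Serre sequence gives
$$\dim H^1(X,\mathbb F_p)=b+1,\qquad\dim H^2(X,\mathbb F_p)\leqslant b+1,$$
also when $p$ divides $q$. Since $H^2(\Gamma,\mathbb F_p)$ embeds in $H^2(X,\mathbb F_p)$, the group $\Gamma$ has a presentation with no more relations than generators. We obtain $G$ by killing one Frobenius element for each place of $T$. Passing to a minimal presentation does not increase the excess of relations over generators. ∎

**Lemma 6.** *Let $a\geqslant2$, and let $x_0,x_1,\ldots\geqslant1$ satisfy $x_{k+1}\leqslant2^{ax_k}$. Then $2ax_k\leqslant E_k(2ax_0)$.*

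*Proof.* Since $2a\leqslant2^a$, we have $2ax_{k+1}\leqslant2^{a+ax_k}\leqslant2^{2ax_k}$. ∎

We come to the main result.

**Proposition 7.** *Suppose that $r<d^2/4$, and put $k_0=\lceil-\log(1-4r/d^2)\rceil$. There is an integer $k_1$, depending only on $K$, such that the following holds:*

1. *For all $k\geqslant k_0$,*
$$E_{k-k_0}(1)<d_k<h_k\leqslant n_{k+1},\qquad E_{k-k_0}(1)\leqslant n_k\leqslant E_{k+k_1}(1).$$
2. *Each of $\log^*n_k$, $\log^*h_k$ and $\log^*d_k$ equals $k+O(1)$.*
3. *The bounds on $n_k$ also hold for the degree over $K$ of the $k$-th layer of the full Hilbert class field tower of $(K,T)$.*

*Proof.* 1) From $d\leqslant r<d^2/4$ we get $d\geqslant5$. Take $\tau=2/d$, so that $c=1-4r/d^2$ lies between $0$ and $1$. The subgroup $U_k$ of $G$ fixing $K_k$ is the $k$-th derived subgroup. It is open and normal, $U_{k+1}\subseteq\Phi(U_k)$, and $d(U_k)=d_k$. Since $n_k\geqslant H_k\geqslant cH_k$, Corollary 4 gives both lower bounds.

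For the upper bound, let $L/K$ be an unramified extension of degree $n$ in which $T$ splits completely.

Suppose that $K$ is a number field. By Minkowski's theorem, every ideal class of $L$ contains an integral ideal of norm at most $|\Delta_L|^{1/2}$. Hence
$$|\operatorname{Cl}_T(L)|\leqslant|\Delta_L|\,\zeta_L(2)\leqslant\left(2^{[K:\mathbb Q]}|\Delta_K|\right)^n .$$

Suppose that $K$ is a function field. Then $L$ has constant field $\mathbb F_q$ and genus $g_L\leqslant ng_K$. The group $\operatorname{Cl}_T(L)$ is a quotient of the group of divisor classes of degree zero. By Weil's theorem,
$$|\operatorname{Cl}_T(L)|\leqslant(1+\sqrt q)^{2g_L}\leqslant q^{3g_L}\leqslant q^{3g_Kn}.$$

In both cases $n_{k+1}\leqslant2^{an_k}$ for some $a\geqslant2$ depending only on $K$. Lemma 6 gives the claim with $k_1=\log^*(2a)$.

2) This follows from 1).

3) The $k$-th layer of the full tower contains $K_k$, by induction on $k$. The proof of the upper bound applies to it without change. ∎

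Note that assertion 2) remains true if (1) holds only for the tower of some layer $K_j$, since that tower is $(K_{j+k})_{k\geqslant0}$.

**Example 8.** Let $K=\mathbb Q(\sqrt{-2\cdot3\cdot5\cdot7\cdot11\cdot13})$ and $p=2$. Genus theory gives $d=5$, and Lemma 5 gives $r\leqslant6$. With $\tau=2/5$ we have $c\geqslant1/25$. Starting from $H_1\geqslant1.4^5$ and rounding down at each step, Corollary 4 yields the following table.

| $k$ | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| $H_k\geqslant$ | 5.37 | 12.4 | 34.9 | 183 | 58000 | $58000\cdot2^{2321}$ |

By Proposition 2, the $2$-class rank of $K_5$ is at least $2321$, and that of $K_6$ is greater than $2^{2332}$.

## IV. The curves $Y_{m,\ell}$ and their codes

In this section, curves are smooth, projective and geometrically irreducible over $\mathbb F_q$, and automorphisms are defined over $\mathbb F_q$. We write $N(Y)$ for the number of rational points of $Y$. We begin with the upper bound, which is an iteration of the argument of Frey, Perret and Stichtenoth [9].

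**Proposition 9.** *Let $Y$ be a curve of genus $g\geqslant2$, and let $G\subseteq\operatorname{Aut}(Y)$ be solvable of derived length $\ell$. Put $m=\max\{1,(g-1)/|G|\}$. Then*
$$g\leqslant E_\ell(30m\log q).$$
*In particular, if $g>E_\ell(30\log q)$, then $|G|\leqslant30(\log q)\,g/\log^{(\ell)}g$.*

*Proof.* Let $G^{(i)}$ be the $i$-th derived subgroup. Let $g_i$ be the genus of $Y_i=Y/G^{(i)}$, and put $m_i=m\,[G:G^{(i)}]$. The Hurwitz formula gives $g_i-1\leqslant m_i$, so $g_i\leqslant2m_i$.

The cover $Y_{i+1}\to Y_i$ is abelian of degree $n=m_{i+1}/m_i$. Let $\mathfrak f$ be its conductor. At a place in the support of $\mathfrak f$, the characters whose conductor exponent is smaller than that of $\mathfrak f$ form a proper subgroup. So the conductor–discriminant formula gives
$$2g_{i+1}-2\geqslant n(2g_i-2)+\tfrac n2\deg\mathfrak f .$$
The left side is at most $2nm_i$. Hence $\deg\mathfrak f\leqslant4m_i+4\leqslant8m_i$.

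The two curves have the same constant field. So the Galois group is a quotient of the degree zero ray class group modulo $\mathfrak f$, and
$$n\leqslant q^{3g_i+\deg\mathfrak f}\leqslant q^{14m_i}.$$
Thus $m_{i+1}\leqslant q^{15m_i}$. Since $g\leqslant m_\ell+1\leqslant2m_\ell$, Lemma 6 with $a=15\log q$ proves the first claim. The second follows, because its hypothesis forces $m>1$. ∎

Next we construct the base curves. By Serre's theorem [4], there are a constant $\beta=\beta(q)$ and curves $Z$ with $N(Z)$ arbitrarily large and $g_Z\leqslant\beta N(Z)$. Fix such a curve with $N:=N(Z)\geqslant33$. The second part of the next lemma is the usual genus theory argument, as in [5] and [6].

**Lemma 10.** *There is a separable double cover $\pi:X\to Z$, ramified at every rational point of $Z$, with the following properties.*

1. *The integer $m:=g_X-1$ satisfies $N/2-2\leqslant m\leqslant(2+6\beta)N$.*
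2. *Let $S$ be the set of the $N$ points of $X$ above $Z(\mathbb F_q)$, and let $T\subseteq S$ be non-empty. Then $\operatorname{Cl}_T(X)$ has $2$-rank at least $N-|T|-1$.*

*Proof.* 1) Choose a place $P_0$ of $Z$ of degree $4g_Z+3$; see [3, Corollary 5.2.10]. The divisor $P_0$ is non-special. By the Riemann–Roch theorem there is a function $f$ with a simple pole at every rational point, at most a simple pole at $P_0$, and no other pole.

Define $X$ by $y^2=f$ if $q$ is odd, and by $y^2+y=f$ if $q$ is even. Every rational point ramifies. In both cases the different has degree between $N$ and $2(N+\deg P_0)$. The Hurwitz formula gives $N/2-2\leqslant m\leqslant N+6g_Z+1$.

2) Let $\sigma$ be the involution of $X$ over $Z$. Let $B$ be the quotient of $\operatorname{Cl}_T(X)$ by the classes of divisors pulled back from $Z$. For $P\in S$ the divisor $2P$ is such a pull-back. So there is a homomorphism $\mathbb F_2^{S\setminus T}\to B$.

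Suppose that a subset $A\subseteq S\setminus T$ lies in its kernel. Then
$$\sum_{P\in A}P=\operatorname{div}(z)+\pi^*D_1+D_2,$$
where $D_2$ is supported on $T$. Thus $\operatorname{div}(z)$ is $\sigma$-invariant, and $\sigma z=\pm z$. If $\sigma z=z$, the right side has even coefficients on $S\setminus T$, so $A$ is empty. If two subsets both have functions with $\sigma z=-z$, the same argument applied to the product shows that they are equal. So the kernel has dimension at most one.

The $2$-rank of a finite abelian group is at least that of any subquotient, and the claim follows. ∎

Choose $T\subseteq S$ with $t:=\lfloor(N-1)/2\rfloor$ elements. Let $Y_{m,\ell}$ be the curve whose function field is the $\ell$-th layer of the $2$-class field tower of $(X,T)$. By Lemma 10, the integer $m$ takes arbitrarily large values as $Z$ varies.

**Proposition 11.** *Put $\mu=1/(6+18\beta)$. Let $\ell\geqslant1$, let $g$ be the genus of $Y_{m,\ell}$, and let $G$ be its Galois group over $X$. Then:*

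1. *$G$ is a $2$-group of derived length $\ell$, and $(g-1)/|G|=m$.*
2. $N(Y_{m,\ell})\geqslant\mu g/2$.
3. $g>E_\ell(\mu m/4)$. *In particular,* $|G|\geqslant\dfrac\mu4\cdot\dfrac{g-1}{\log^{(\ell)}g}$.

*Proof.* We have $t\geqslant16$ and $t\geqslant N/3\geqslant\mu m$. Lemma 10 gives $d\geqslant t$, and then Lemma 5 gives $r\leqslant2d$. Take $\tau=1/4$. Then
$$c=\frac d4-1-\frac r{16}\geqslant\frac d8-1\geqslant1 .$$

1) The tower is infinite by Corollary 4, so $G$ has derived length exactly $\ell$. The cover is unramified and $T$ splits completely, so $g-1=m|G|$.

2) We have $N(Y_{m,\ell})\geqslant t|G|\geqslant\mu(g-1)\geqslant\mu g/2$.

3) Corollary 4 gives $H_1\geqslant(5/4)^t\geqslant2^{t/4}$ and $H_{k+1}\geqslant2^{H_k}$. Hence
$$g>|G|\geqslant H_\ell\geqslant E_\ell(t/4)\geqslant E_\ell(\mu m/4).$$
Taking logarithms $\ell$ times gives $m\leqslant(4/\mu)\log^{(\ell)}g$, which is the last claim. ∎

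Thus Proposition 9 is sharp for asymptotically good curves in two regimes. For fixed $\ell$, the largest possible order of the group is of the size $g/\log^{(\ell)}g$. For fixed $m$ as above, the least possible derived length is $\log^*g+O(1)$.

For $\ell=1$ we can also make the group cyclic.

**Proposition 12.** *For every $q$ there are a constant $\lambda>0$ and curves $Y$ of arbitrarily large genus $g$ with $N(Y)\geqslant\lambda g$, having an automorphism of order at least $\lambda g/\log g$.*

*Proof.* We keep the notation of Lemma 10. Choose a place $P_1$ of $Z$ of degree $n=N+4g_Z+4$. Its degree exceeds that of $f$. So it is neither a zero nor a pole of $f$, and it is unramified in $X$.

Put $\mathfrak m=\pi^*P_1$. The involution $\sigma$ acts on the ray class group $\operatorname{Pic}_{\mathfrak m}(X)$. Let $\Sigma$ be the subgroup of invariant classes. The group
$$\operatorname{Pic}_{\mathfrak m}(X)/\Sigma\;\cong\;(1-\sigma)\operatorname{Pic}_{\mathfrak m}(X)$$
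is finite, since the right side consists of classes of degree zero.

The ray class group contains $\mathcal O_{\mathfrak m}^*/\mathbb F_q^*$, where $\mathcal O_{\mathfrak m}$ is $\mathbb F_{q^{2n}}$ or $\mathbb F_{q^n}\times\mathbb F_{q^n}$. The elements $u/\sigma u$ with $u\in\mathcal O_{\mathfrak m}^*$ form a cyclic group of order $q^n+1$ or $q^n-1$. This group meets $\mathbb F_q^*$ in a subgroup of $\{\pm1\}$. Therefore $\operatorname{Pic}_{\mathfrak m}(X)/\Sigma$ has a cyclic quotient $G$ with
$$|G|\geqslant(q^n-1)/2\geqslant2^N .$$

Let $Y\to X$ be the corresponding class field. The points of $S$ are fixed by $\sigma$, so they split completely. Hence $Y$ is geometrically irreducible and $N(Y)\geqslant N|G|$. The conductor divides the reduced divisor $\mathfrak m$, so the cover is tame and
$$m|G|\leqslant g-1\leqslant(m+n)|G|\leqslant(7+10\beta)N|G| .$$
Put $\lambda=1/(8+10\beta)$. Then $N|G|\geqslant\lambda g$. Since $N\leqslant\log|G|\leqslant\log g$, both claims follow. ∎

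Finally we turn to codes. Let $X$ be any curve of genus $g_0$, with a set $T$ of $t$ rational points, for which (1) holds. Let $\pi_k:X_k\to X$ be the $k$-th layer of its tower, and let $D_k$ be the sum of the points above $T$. Choose a divisor $B$ on $X$ of degree $e$, with support disjoint from $T$. We consider the algebraic geometric code
$$C_k:=C(X_k,D_k,\pi_k^*B),$$
obtained by evaluating the Riemann–Roch space of $\pi_k^*B$ at the points of $D_k$.

**Corollary 13.** *Suppose that $2g_0-2<e<t$. Then:*

1. *The code $C_k$ has length $n=tn_k$, rate $(e-g_0+1)/t$, and relative distance at least $(t-e)/t$. Its dual has relative distance at least $(e-2g_0+2)/t$.*
2. *It is invariant under a $p$-group of derived length $\log^*n+O(1)$, which acts freely on the coordinates with $t$ orbits.*
3. *Conversely, let a solvable group of automorphisms of a curve of genus $g\leqslant n$ permute a set of $n$ rational points with at most $t$ orbits. Then its derived length is at least $\log^*n-O_{q,t}(1)$.*

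*Proof.* 1) The genus of $X_k$ is $n_k(g_0-1)+1$, and $\deg\pi_k^*B=n_ke$. Apply the Riemann–Roch theorem and the Goppa bounds.

2) The Galois group of $\pi_k$ preserves both divisors and has derived length $k$. Apply Proposition 7.

3) By Weil's bound, $n\leqslant q+1+2g\sqrt q$, so we may assume that $g\geqslant2$. The group has order at least $n/t$, so $m\leqslant t$ in Proposition 9. Hence $g\leqslant E_\ell(30t\log q)$, where $\ell$ is the derived length, and the claim follows. ∎

**Example 14.** Let $q$ be odd and sufficiently large, and fix distinct $b_1,\ldots,b_{11}\in\mathbb F_q$. By Weil's estimate for character sums, there are distinct $a_1,\ldots,a_{14}\in\mathbb F_q$ such that every $b_j-a_i$ is a non-zero square. The curve
$$X:\quad y^2=\prod_{i=1}^{14}(x-a_i)$$
has genus $6$. Let $T$ consist of its $22$ rational points above the $b_j$.

The square roots of the functions $(x-a_i)/(x-a_1)$ generate an unramified extension with group $(\mathbb Z/2)^{12}$ in which $T$ splits completely. So for $p=2$ we have $d\geqslant12$ and $r\leqslant d+22$. This gives $1-4r/d^2\geqslant1/18$ and $k_0\leqslant5$.

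Taking $e=16$, we obtain codes of unbounded length $n$ and rate $1/2$, whose relative distance and dual relative distance are at least $3/11$. Each is invariant under a $2$-group with $22$ orbits and derived length at most $\log^*n+5$.
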